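\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,palatino,pifont}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbf F}
\newcommand{\Hh}{\mathsf H}
\newcommand{\Dd}{\mathsf D}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\ding{#1} (#2)}

\title{A short proof of the $\Gamma$-convergence of the fractional mass in codimension two}
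\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Caselli, Freguglia and Picenni: on a closed Riemannian manifold, the rescaled fractional $s$-mass of codimension-two boundaries is equi-coercive in the flat topology and $\Gamma$-converges to a multiple of the mass as $s\to1$.

Compactness comes from the level sets of the heat flow. The sharp lower bound comes from Plancherel's theorem and the inequality $d^2\ge|d|$ for integers. Recovery sequences are built from the potential of the mass measure of the limit. The proof needs no Ginzburg--Landau theory, no discretization, and no theorem on smooth or polyhedral approximation in mass.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Bourgain, Brezis and Mironescu \cite{BBM}, fractional Sobolev energies have been used to approximate local quantities. The model geometric example is the fractional perimeter of \cite{CRS}, which after rescaling $\Gamma$-converges to the perimeter \cite{ADM}.

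In higher codimension, Serra \cite{Serra} proposed to measure a surface by the least fractional energy of a sphere-valued map that winds around it. In codimension two, Caselli, Freguglia and Picenni proved the $\Gamma$-convergence of this quantity, first for smooth surfaces in $\R^n$ \cite{CFP1} and then, together with equi-coercivity, for general boundaries in closed manifolds \cite{CFP2}. For a fixed regular surface, Badran \cite{Badran} computed the next term of the expansion. The purpose of this note is to give a direct proof of the convergence theorem of \cite{CFP2}.

\paragraph{The fractional $s$-mass.} Throughout, $M$ is a closed, connected, oriented smooth Riemannian manifold of dimension $n\ge2$. Following \cite{CFP2}, an \emph{admissible boundary} is a current $\Sigma=\partial T$, with $T$ an integer rectifiable $(n-1)$-current of finite mass. The mass $\M(\Sigma)$ may be infinite. For $s\in(0,1)$ one sets
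\[
\M_s(\Sigma):=\inf\Big\{[u]^2_{H^{\frac{1+s}2}(M)}\,:\,u\in H^{\frac{1+s}2}(M;\Sp^1),\ {\star Ju}=\pi\Sigma\Big\},
\]
with $\inf\varnothing=+\infty$. The seminorm and the Jacobian $\star Ju$ are recalled in Section~\ref{sec:prel}.

\subsection{Main result}

We write $\omega_{n-1}:=\mathcal H^{n-1}(\Sp^{n-1})$. The following is \cite[Theorem~1.1]{CFP2}.

\begin{teo}[Equi-coercivity and $\Gamma$-convergence]\label{thm:main}
In the class of admissible boundaries, with the flat topology, the following hold as $s\to1$.
\begin{itemize}
\item[$(i)$] A sequence $\{\Sigma_s\}$ along which $(1-s)^2\M_s(\Sigma_s)$ is bounded is relatively compact, and its limit points are integral boundaries of finite mass.
\item[$(ii)$] If $\Sigma_s\to\Sigma$, then
\begin{equation}\label{eq:liminf}
\liminf_{s\to1}\,(1-s)^2\M_s(\Sigma_s)\ge\frac{2\pi\omega_{n-1}}n\,\M(\Sigma).
\end{equation}
Conversely, each $\Sigma$ is the limit of a family $\{\Sigma_s\}$ with
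\begin{equation}\label{eq:limsup}
\limsup_{s\to1}\,(1-s)^2\M_s(\Sigma_s)\le\frac{2\pi\omega_{n-1}}n\,\M(\Sigma).
\end{equation}
\end{itemize}
\end{teo}

We describe the three parts of the proof and their relation to earlier work.

\subsubsection{Equi-coercivity}

In \cite{CFP2}, a competitor is regularized by the heat flow at one prescribed time, and the compactness theorem of Alberti, Baldo and Orlandi \cite{ABO2} for the Ginzburg--Landau energy is applied. We borrow the heat flow, but select the time by averaging. At a good time the potential energy is bounded, with no logarithmic loss. Some level set then has bounded area, and the Federer--Fleming theorem applies directly. Filling a Jacobian by level sets goes back to \cite{ABL}; for fractional maps and their extensions see \cite{Riviere,BBM2}.

\subsubsection{The lower bound}

The proofs in \cite{CFP1,CFP2} discretize the map on families of lattices, in the spirit of Solci \cite{Solci}. They follow the degree through the discretization and conclude with an estimate from \cite{ABO2}, which rests on the vortex-ball construction \cite{Jerrard,Sandier}. A density theorem and a blow-up are needed to reach general currents.

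We keep from these proofs the use of Fatou's lemma over scales of the form $\rho^{1/(1-s)}$. The remaining steps are replaced by one observation. Plancherel's theorem bounds the squared circulations of a $1$-form, integrated over circles of \emph{all} centres and radii, by its squared $L^2$ norm. In our case the circulations are close to $2\pi\Z$, so their squares control their absolute values, and these control the Jacobian. The Plancherel inequality is a planar version of the Fefferman--de la Llave decomposition of the Coulomb kernel \cite{FdL,HS}, which comes from the study of the stability of matter.

\subsubsection{The upper bound}

In \cite{CFP2}, the approximation theorem of Almgren, Browder, Caldini and De Lellis \cite{ABCD} reduces the problem to a smooth $\Sigma$, which is treated by kernel asymptotics and a computation from \cite{CFP1}. A longer route through polyhedral chains is also outlined there.

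We work with $\Sigma$ itself. As in \cite{ABO1,Badran}, a linear equation produces a circle-valued map $u$ with Jacobian $\pi\Sigma$. We pair it with a potential $\phi$ of the mass measure of $\Sigma$, so that $v=e^{-\phi}u$ imitates the holomorphic function in the Poincar\'e--Lelong formula. An integration by parts gives a sharp energy bound for $v$. The recovery maps are $(v-y)/|v-y|$, where $y$ is chosen by the averaging device of Hardt and Lin \cite{HL}.

\medskip\noindent
\textbf{Organization of the paper.} Section~\ref{sec:prel} fixes the notation and states the classical tools. Section~\ref{sec:proof} proves equi-coercivity, the liminf inequality and the limsup inequality, in this order. Two routine verifications are left to the Appendix. No result of \cite{CFP1,CFP2} is assumed.

\section{Preliminaries}\label{sec:prel}

We identify $\R^2$ with $\C$, and write $B_r$ for the open disc of radius $r$ centred at $0$. The $L^2$ norm is $\|\cdot\|$, and $P_t=e^{t\Delta}$ is the heat semigroup of $M$. We always set $\sigma=(1+s)/2$ and assume $\sigma\in[3/4,1)$.

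\subsection{Fractional Sobolev spaces and the heat flow}

Let $H_M$ be the heat kernel. The seminorm of \cite{CFS}, normalized as in \cite{CFP2}, is
\[
[u]^2_{H^\sigma(M)}:=\frac{\sigma}{\alpha_{n,\sigma}\Gamma(1-\sigma)}\int_0^\infty\!\!\iint_{M\times M}|u(x)-u(y)|^2H_M(x,y,t)\,dV(x)\,dV(y)\,\frac{dt}{t^{1+\sigma}},
\]
where $\alpha_{n,\sigma}:=4^\sigma\Gamma(n/2+\sigma)/(\pi^{n/2}|\Gamma(-\sigma)|)$. Let $a_k$ be the coefficients of $u\in L^2(M;\C)$ in an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\lambda_k$. The inner double integral equals $2\sum_k(1-e^{-\lambda_kt})|a_k|^2$. Integrating in $t$, we find
\begin{equation}\label{eq:E}
(1-s)^2[u]^2_{H^\sigma(M)}=c_\sigma E_\sigma(u),\qquad E_\sigma(u):=(1-\sigma)\sum_k\lambda_k^\sigma|a_k|^2,
\end{equation}
where $c_\sigma=8(1-\sigma)/\alpha_{n,\sigma}\to2\omega_{n-1}/n$ as $\sigma\to1$. In terms of $E_\sigma$, the limit to be found is therefore $\pi\M(\Sigma)$.

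For $\rho\in(0,1)$ and $t>0$ we set
\[
t_\rho:=\rho^{\frac1{1-\sigma}},\qquad \ep_\sigma(t):=\frac{t^{\sigma-1/2}}{1-\sigma}.
\]
For fixed $\rho$, as $\sigma\to1$,
\begin{equation}\label{eq:scales}
\ep_\sigma(t_\rho)\to0\qquad\text{and}\qquad(1-\sigma)|\log\ep_\sigma(t_\rho)|\to\tfrac12|\log\rho|.
\end{equation}

\begin{lemma}\label{lem:heat}
Let $u\in H^\sigma(M;\Sp^1)$ and $v_t:=P_tu$. Then $|v_t|\le1$, and for every $t>0$
\begin{gather}
\int_M(1-|v_t|)|dv_t|\le\ep_\sigma(t)E_\sigma(u),\qquad
\int_0^t\!\!\int_M|\partial_rv_r||dv_r|\,dV\,dr\le4\ep_\sigma(t)E_\sigma(u).\label{eq:small}
\end{gather}
Moreover,
\begin{gather}
\int_0^1\frac{\|u-v_{t_\rho}\|^2}{t_\rho}\,d\rho\le3E_\sigma(u),\qquad
\int_0^1(1-\sigma)\|dv_{t_\rho}\|^2\,d\rho\le E_\sigma(u).\label{eq:average}
\end{gather}
\end{lemma}

\begin{proof}
The maximum principle gives $|v_t|\le1$. Let $Q:=\sum_k\lambda_k^\sigma|a_k|^2$. For $x>0$, each of $(1-e^{-x})^2$, $xe^{-2x}$ and $x^2e^{-2x}$ is at most $x^\sigma$. Hence
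\[
\|u-v_t\|^2\le t^\sigma Q,\qquad\|dv_t\|^2\le t^{\sigma-1}Q,\qquad\|\partial_tv_t\|^2\le t^{\sigma-2}Q.
\]
Since $1-|v_t|\le|u-v_t|$, the Cauchy--Schwarz inequality gives \eqref{eq:small}. Integrating term by term, we also get
\begin{align*}
\int_0^\infty\frac{\|u-v_t\|^2}{t}\,\frac{dt}{t^\sigma}&=Q\int_0^\infty\frac{(1-e^{-x})^2}{x^{1+\sigma}}\,dx\le\Big(\frac1{2-\sigma}+\frac1\sigma\Big)Q\le3Q,\\
\int_0^\infty\|dv_t\|^2\,\frac{dt}{t^\sigma}&=2^{\sigma-1}\Gamma(1-\sigma)Q\le\frac Q{1-\sigma}.
\end{align*}
The substitution $t=t_\rho$, for which $d\rho=(1-\sigma)t^{-\sigma}dt$, yields \eqref{eq:average}.
\end{proof}

We also use the standard gradient bound (see Appendix~\ref{app:grad})
\begin{equation}\label{eq:grad}
t\,|dP_tu|^2\le C_M\qquad\text{for }|u|\le1\text{ and }0<t\le1.
\end{equation}

\subsection{Currents, Jacobians and flat topology}

The flat norm of an admissible boundary is
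\[
\F(\Sigma):=\inf\{\M(S):S\text{ is integer rectifiable and }\partial S=\Sigma\}.
\]
Since $|\langle\Sigma,\omega\rangle|\le\F(\Sigma)\|d\omega\|_{L^\infty}$, flat convergence implies weak convergence of currents, which we denote by $\rightharpoonup$. We use the Federer--Fleming compactness theorem, combined with the isoperimetric inequality, in the following form.

\begin{teo}[{\cite[4.2.17 and 4.4.2]{Federer}}]\label{thm:FF}
A sequence of integral $(n-2)$-boundaries in $M$ with bounded masses has a subsequence converging in the norm $\F$ to an integral boundary of finite mass.
\end{teo}

For $u=u^1+iu^2$ let $ju:=u^1du^2-u^2du^1$. The Jacobian is the current
\begin{equation}\label{eq:jac}
\langle\star Ju,\omega\rangle:=\frac12\int_Md\omega\wedge ju,\qquad\omega\text{ a smooth $(n-2)$-form}.
\end{equation}
For $u\in W^{1,1}\cap L^\infty$ this is an ordinary integral. For $u\in H^{1/2}(M;\C)$ it is a pairing between $H^{1/2}$ and $H^{-1/2}$, and it depends continuously on $u\in H^{1/2}$. The two readings agree with each other and with the definition used in \cite{CFP2}; see Appendix~\ref{app:jac}.

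If $v\colon M\to\C$ is smooth, then $Z_y:=v^{-1}(y)$ is a closed oriented $(n-2)$-submanifold for a.e.\ $y$. With the appropriate orientation convention, the coarea formula and Stokes' theorem give, for every smooth $1$-form $\beta$ on $\C$,
\begin{equation}\label{eq:coarea}
\int_{\C}\langle Z_y,\omega\rangle\,d\beta(y)=\int_Md\omega\wedge v^*\beta.
\end{equation}
The choice $\beta=\frac12(y^1dy^2-y^2dy^1)$ shows that $\star Jv=\int_\C Z_y\,dy$.

Finally, we recall a case of the chain rule in $BV$ \cite[Proposition~3.92 and Theorem~3.96]{AFP}.

\begin{lemma}\label{lem:BV}
Let $f\in BV(M)$. Suppose that the singular part of $df$ is $2\pi\theta\nu\,\mathcal H^{n-1}$ restricted to a rectifiable set, with $\nu$ a unit conormal and $\theta$ integer-valued. Then $e^{if}\in W^{1,1}(M;\Sp^1)$, and $j(e^{if})$ is the absolutely continuous part of $df$.
\end{lemma}

Indeed, $df$ has no Cantor part, and the jumps of $f$ lie in $2\pi\Z$, so they produce no jumps of $e^{if}$.

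\subsection{The Hodge Laplacian}

On differential forms let $\Dd:=d+d^*$, so that $\Dd^2=\nabla^*\nabla+W$ by the Weitzenb\"ock formula. Fix $\kappa\ge1$ with $W+\kappa\ge1$, and let $\Hh:=\Dd^2+\kappa$. This operator is invertible and commutes with $d$ and $d^*$. Kato's inequality gives the semigroup domination \cite{HSU}
\begin{equation}\label{eq:kato}
|e^{-t\Hh}\alpha|\le e^{-t}P_t|\alpha|,\qquad\text{and hence}\qquad|\Hh^{-1}\alpha|\le(1-\Delta)^{-1}|\alpha|.
\end{equation}
By duality, \eqref{eq:kato} holds also when the coefficients of $\alpha$ are finite measures, with $|\alpha|$ the total variation. Measures belong to $W^{-1,q}$ for $1<q<n/(n-1)$, so in that case $\Hh^{-1}\alpha$ and $(1-\Delta)^{-1}|\alpha|$ belong to $W^{1,q}$.

For a smooth form or function $\psi$ and a Lipschitz function $\chi$, we have the usual localization identity
\begin{equation}\label{eq:IMS}
\int_M|\Dd(\chi\psi)|^2=\int_M\chi^2\langle\Dd^2\psi,\psi\rangle+|d\chi|^2|\psi|^2.
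\end{equation}
To check it, note that $\Dd(\chi\psi)-\chi\Dd\psi=d\chi\wedge\psi-\iota_{\nabla\chi}\psi$ has norm $|d\chi||\psi|$. Thus $|\Dd(\chi\psi)|^2=\langle\Dd\psi,\Dd(\chi^2\psi)\rangle+|d\chi|^2|\psi|^2$, and one integrates by parts.

\section{\texorpdfstring{Equi-coercivity and $\Gamma$-convergence}{Equi-coercivity and Gamma-convergence}}\label{sec:proof}

\subsection{Proof of the equi-coercivity}

We first show that the level sets of the heat flow are close to the Jacobian of the initial datum.

\begin{lemma}\label{lem:levels}
Let $u\in H^\sigma(M;\Sp^1)$, $v_t:=P_tu$ and $Z_{t,y}:=v_t^{-1}(y)$. Then $\Sigma:=\frac1\pi{\star Ju}$ and, for each $t>0$, almost all the $Z_{t,y}$ are admissible boundaries, and
\begin{equation}\label{eq:levels}
\int_{B_1}\F(Z_{t,y}-\Sigma)\,dy\le4\ep_\sigma(t)E_\sigma(u).
\end{equation}
In particular, for every smooth $(n-2)$-form $\omega$,
\begin{equation}\label{eq:jacclose}
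|\langle\star Jv_t-\star Ju,\omega\rangle|\le4\ep_\sigma(t)E_\sigma(u)\|d\omega\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V(x,r):=v_r(x)$ and $r_m:=2^{-m}t$ for $m\in\Z$. By Sard's theorem, a.e.\ $y$ is a regular value of $V$ and of all the $v_{r_m}$. For such $y$, push $V^{-1}(y)\cap(M\times[r_{m+1},r_m])$ forward to $M$. With a suitable orientation, this gives an integral current $S_{m,y}$ with
\[
\partial S_{m,y}=Z_{r_m,y}-Z_{r_{m+1},y}.
\]
As $r\to\infty$, $v_r$ tends uniformly to a constant. For every other value $y$ the set $Z_{r,y}$ is eventually empty, so $Z_{t,y}$ is an admissible boundary for a.e.\ $y$.

The projection of a regular level set of $V$ to $M$ has area factor
\[
\frac{|\iota_{\partial_r}(dV^1\wedge dV^2)|}{|dV^1\wedge dV^2|}\le\frac{|\partial_rv_r||dv_r|}{|dV^1\wedge dV^2|}.
\]
The coarea formula and \eqref{eq:small} therefore give
\begin{equation}\label{eq:fill}
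\int_{B_1}\sum_{m\ge0}\M(S_{m,y})\,dy\le4\ep_\sigma(t)E_\sigma(u).
\end{equation}
So, for a.e.\ $y$, the series $S_y:=\sum_{m\ge0}S_{m,y}$ converges in mass to an integer rectifiable current.

We claim that $Z_{t,y}-\partial S_y=\Sigma$ for a.e.\ $y\in B_1$. Fix $\omega$ and let $h(y):=\langle Z_{t,y}-\partial S_y,\omega\rangle$. By \eqref{eq:fill}, $\langle Z_{r_m,y},\omega\rangle\to h$ in $L^1(B_1)$ as $m\to+\infty$. Hence \eqref{eq:coarea} yields
\[
\int_{B_1}h\,d\beta=\lim_{m\to+\infty}\int_Md\omega\wedge v_{r_m}^*\beta.
\]
If $\beta$ has compact support in $B_1$, then $|\beta(y)|\le C(1-|y|)$ on $\overline B_1$, and the limit vanishes by \eqref{eq:small}. Thus $h$ is a.e.\ constant. Taking instead $\beta=\frac12(y^1dy^2-y^2dy^1)$, and using that $v_{r_m}\to u$ in $H^{1/2}$, we find $\pi h=\langle\star Ju,\omega\rangle$. Letting $\omega$ range over a countable dense set proves the claim.

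It follows that $\Sigma$ is admissible, and \eqref{eq:fill} gives \eqref{eq:levels}. Finally, \eqref{eq:jacclose} holds because $\star Jv_t-\star Ju=\int_{B_1}(Z_{t,y}-\Sigma)\,dy$.
\end{proof}

\begin{proof}[Proof of $(i)$ in Theorem~\ref{thm:main}]
By \eqref{eq:E} there are $\Lambda>0$ and maps $u_\sigma\in H^\sigma(M;\Sp^1)$ with $\star Ju_\sigma=\pi\Sigma_s$ and $E_\sigma(u_\sigma)\le\Lambda$. By \eqref{eq:average}, for each $\sigma$ there is $\rho\in(0,1/2)$ such that $t:=t_\rho$ and $v:=P_tu_\sigma$ satisfy $\|u_\sigma-v\|^2\le6\Lambda t$. On $\{|v|<1/2\}$ we have $|u_\sigma-v|>1/2$. By the coarea formula and \eqref{eq:grad},
\[
\int_{B_{1/2}}\M(Z_{t,y})\,dy\le\int_{\{|v|<1/2\}}|dv|^2\le\frac{4C_M}t\|u_\sigma-v\|^2\le24\,C_M\Lambda.
\]
Together with \eqref{eq:levels} and Markov's inequality, this provides $y\in B_{1/2}$ such that the integral boundary $Z_s:=Z_{t,y}$ satisfies
\[
\M(Z_s)\le C\Lambda,\qquad\F(Z_s-\Sigma_s)\le C\Lambda\,\ep_\sigma(t_{1/2}),
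\]
with $C$ independent of $s$. The last quantity tends to zero by \eqref{eq:scales}. We conclude by applying Theorem~\ref{thm:FF} to $\{Z_s\}$ and to its subsequences.
\end{proof}

\subsection{Proof of the liminf inequality}

We begin with two lemmas on circulations. For $x\in\R^n$, let $D_r(x):=x+(B_r\times\{0\})$ be the two-dimensional disc of centre $x$ and radius $r$ parallel to the $(x^1,x^2)$-plane.

\begin{lemma}\label{lem:planch}
For every smooth compactly supported $1$-form $\alpha$ on $\R^n$,
\[
\int_0^\infty\!\!\int_{\R^n}\bigg(\int_{\partial D_r(x)}\alpha\bigg)^2dx\,\frac{dr}{r^3}\le2\pi^2\int_{\R^n}|\alpha|^2\,dx.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $n=2$. If $d\alpha=h\,dx^1\wedge dx^2$, the circulation is $h*\mathbf 1_{B_r}(x)$. We use the Fourier transform with kernel $e^{-2\pi ix\cdot\xi}$. The transform $m$ of $\mathbf 1_{B_1}$ is radial and $\|m\|^2=\pi$, so
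\[
\int_0^\infty|m(r\xi)|^2\,r\,dr=\frac{\|m\|^2}{2\pi|\xi|^2}=\frac1{2|\xi|^2}.
\]
The transform of $h*\mathbf 1_{B_r}$ is $r^2m(r\xi)\hat h(\xi)$. By Plancherel's theorem, the left-hand side in the statement equals $\int|\hat h|^2/(2|\xi|^2)\,d\xi$. It remains to note that $|\hat h|\le2\pi|\xi||\hat\alpha|$.
\end{proof}

\begin{lemma}\label{lem:integer}
Let $\gamma$ be a circle, let $v\colon\gamma\to\overline B_1$ be smooth, and let $c:=\int_\gamma jv$. Then
\[
c^2\ge2\pi|c|-16\pi^2\int_\gamma(1-|v|)|dv|.
\]
\end{lemma}

\begin{proof}
Call $I$ the last integral. The function $c\mapsto(2\pi|c|-c^2)_+$ is $2\pi$-Lipschitz and vanishes on $2\pi\Z$. So it suffices to show that $\dist(c,2\pi\Z)\le8\pi I$.

If $|v|\le1/2$ everywhere, then $|c|\le\int_\gamma|v||dv|\le I$. If $|v|\ge1/4$ everywhere, then $\int_\gamma|v|^{-2}jv$ belongs to $2\pi\Z$, and it differs from $c$ by at most $\int_\gamma(1-|v|^2)|v|^{-1}|dv|\le5I$. In the remaining case $|v|$ takes all values in $[1/4,1/2]$. Then $I\ge1/8$, while $\dist(c,2\pi\Z)\le\pi$.
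\end{proof}

The next statement is a form of the Ginzburg--Landau lower bound of \cite{JS,ABO2}. It follows directly from the two lemmas.

\begin{prop}\label{prop:lower}
Let $v_k\colon M\to\overline B_1$ be smooth, with $\int_M(1-|v_k|)|dv_k|\le\ep_k$ for some positive $\ep_k\to0$. If $\star Jv_k\rightharpoonup\pi\Sigma$, where $\Sigma$ is rectifiable with finite mass, then
\[
\liminf_{k\to\infty}\frac{\|dv_k\|^2}{|\log\ep_k|}\ge2\pi\M(\Sigma).
\]
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the liminf is a finite limit and that the measures $|\log\ep_k|^{-1}|dv_k|^2dV$ converge weakly to a measure $\nu$. We must show that $\nu(M)\ge2\pi\M(\Sigma)$.

\step{182}{Estimate in a chart} Fix $A>1$ and a chart $U$ in which $|\alpha|_{\rm eucl}^2\,dx\le A|\alpha|^2dV$ for all $1$-forms $\alpha$. Let $\omega:=dx^3\wedge\dots\wedge dx^n$, with $\omega:=1$ if $n=2$. Take $\zeta\in C_c^\infty(U;[-1,1])$, and $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $\spt\zeta$. Let $r_0$ be so small that $\chi=1$ on $D_{r_0}(x)$ for all $x\in\spt\zeta$. For $r\le r_0$ set
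\[
c_{k,r}(x):=\int_{\partial D_r(x)}\chi\,jv_k,\qquad\zeta_r(x):=\frac1{\pi r^2}\int_{D_r(x)}\zeta\,d\mathcal H^2.
\]
Since $d(jv_k)=2\,dv_k^1\wedge dv_k^2$, the theorems of Stokes and Fubini give
\[
\bigg|\int\zeta\,c_{k,r}\,dx\bigg|=2\pi r^2|\langle\star Jv_k,\zeta_r\omega\rangle|.
\]
We apply Lemma~\ref{lem:integer} on $\partial D_r(x)$ and integrate over $x\in\spt\zeta$. Using Fubini's theorem for the error term, we obtain
\[
\int c_{k,r}^2\,dx\ge4\pi^2r^2|\langle\star Jv_k,\zeta_r\omega\rangle|-Cr\ep_k,
\]
with $C$ independent of $k$ and $r$. Now integrate against $r^{-3}dr$ over $(\ep_k,r_0)$. By Lemma~\ref{lem:planch} and $|jv_k|\le|dv_k|$,
\[
A\int_M\chi^2|dv_k|^2\ge2\log\frac{r_0}{\ep_k}\,\inf_{0<r\le r_0}|\langle\star Jv_k,\zeta_r\omega\rangle|-C.
\]
The forms $\zeta_r\omega$ make up a bounded set of test forms, so the convergence of $\star Jv_k$ is uniform on them. Dividing by $|\log\ep_k|$, and letting first $k\to\infty$ and then $r_0\to0$, we get
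\[
A\int\chi^2\,d\nu\ge2\pi|\langle\Sigma,\zeta\omega\rangle|.
\]
Let $|\Sigma|$ be the mass measure of $\Sigma$ and $\vec\Sigma$ its orientation. Taking the supremum over $\zeta$ and $\chi$ supported in an arbitrary open subset of $U$, we conclude that
\begin{equation}\label{eq:chart}
A\,\nu\ge2\pi|\langle\omega,\vec\Sigma\rangle|\,|\Sigma|\qquad\text{as measures on }U.
\end{equation}

\step{183}{Choice of the charts} Let $\xi$ be a unit simple $(n-2)$-vector at a point $p$. Suitably rotated normal coordinates on a small ball around $p$ give a chart as above with $|\langle\omega,\xi\rangle|=1$. The pairs $(p,\xi)$ form a compact set. Hence there are finitely many such charts with the property that every pair satisfies $|\langle\omega,\xi\rangle|>1/A$ in at least one of them. Since $\vec\Sigma$ is a unit simple vector $|\Sigma|$-a.e., we can partition $|\Sigma|$-almost all of $M$ according to the first chart that works for $(p,\vec\Sigma(p))$. Summing \eqref{eq:chart} over the pieces gives $A^2\nu(M)\ge2\pi\M(\Sigma)$, and we let $A\to1$.
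\end{proof}

\begin{proof}[Proof of \eqref{eq:liminf}]
We use only that $\Sigma_s\rightharpoonup\Sigma$. We may pass to a sequence along which the liminf is a finite limit. By $(i)$, $\Sigma$ is then an integral boundary of finite mass. Choose competitors $u_\sigma$ for $\M_s(\Sigma_s)$ with $[u_\sigma]^2_{H^\sigma(M)}\le\M_s(\Sigma_s)+1$, and $\Lambda>0$ with $E_\sigma(u_\sigma)\le\Lambda$.

Fix $\rho\in(0,1)$. By \eqref{eq:small}, \eqref{eq:jacclose} and \eqref{eq:scales}, the maps $P_{t_\rho}u_\sigma$ satisfy the assumptions of Proposition~\ref{prop:lower}, with $\Lambda\ep_\sigma(t_\rho)$ in the role of $\ep_k$. Using \eqref{eq:scales} again, we deduce
\[
\liminf_{\sigma\to1}\,(1-\sigma)\|dP_{t_\rho}u_\sigma\|^2\ge\pi\M(\Sigma)|\log\rho|.
\]
By \eqref{eq:average} and Fatou's lemma,
\[
\liminf_{\sigma\to1}E_\sigma(u_\sigma)\ge\pi\M(\Sigma)\int_0^1|\log\rho|\,d\rho=\pi\M(\Sigma).
\]
In view of \eqref{eq:E}, this is \eqref{eq:liminf}.
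\end{proof}

\subsection{Proof of the limsup inequality}

The model for the next lemma is the pair $u=z/|z|$, $\phi=-\log|z|$ on the unit disc. For this pair the left-hand side of \eqref{eq:pot} equals $4\pi L$.

\begin{lemma}\label{lem:pot}
Let $\Sigma$ be an admissible boundary of finite mass, and let $\eta>0$. There are $u\in W^{1,1}(M;\Sp^1)$ with $\star Ju=\pi\Sigma$ and a nonnegative $\phi\in W^{1,1}(M)$ such that
\begin{equation}\label{eq:pot}
\int_{\{\phi\le L\}}|d\phi|^2+|ju|^2\le(4\pi\M(\Sigma)+\eta)L\qquad\text{for all large }L.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma=\partial T$ with $T$ integer rectifiable of finite mass. Let $\tau$ be the $1$-form with measure coefficients such that $\int_M\xi\wedge\tau=2\pi\langle T,\xi\rangle$ for all smooth $(n-1)$-forms $\xi$. Then $d\tau$ is a measure of total variation at most $2\pi\M(\Sigma)$. Fix $\delta>0$ so small that
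\[
\mu:=|d\tau|+\delta|\tau|\qquad\text{satisfies}\qquad2\mu(M)<4\pi\M(\Sigma)+\eta,
\]
and define
\[
b:=\Hh^{-1}\tau,\qquad\psi:=db=\Hh^{-1}d\tau,\qquad\phi:=(1-\Delta)^{-1}\mu.
\]
All three are of class $W^{1,1}$. By \eqref{eq:kato}, $|\psi|\le\phi$ and $\delta|b|\le\phi$.

\step{182}{Construction of $u$} With $f:=-d^*b$, the equation $\Hh b=\tau$ reads
\[
df=(d^*\psi+\kappa b)-\tau.
\]
By Lemma~\ref{lem:BV}, $u:=e^{if}$ belongs to $W^{1,1}(M;\Sp^1)$ and
\begin{equation}\label{eq:ju}
ju=d^*\psi+\kappa b=df+\tau.
\end{equation}
Therefore $\langle\star Ju,\omega\rangle=\frac12\int_Md\omega\wedge\tau=\pi\langle\Sigma,\omega\rangle$.

\step{183}{Comparison with the scalar potential} We claim that, for every $L>0$,
\begin{equation}\label{eq:trunc}
\int_{\{\phi\le L\}}|d\phi|^2\le L\mu(M),\qquad\int_{\{\phi\le L\}}|d^*\psi|^2\le L\mu(M).
\end{equation}
For $t>0$, consider the smooth objects $\psi_t:=e^{-t\Hh}\psi$, $\phi_t:=e^{-t}P_t\phi$ and $\mu_t:=e^{-t}P_t\mu$. They satisfy $(1-\Delta)\phi_t=\mu_t$ and, by \eqref{eq:kato},
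\[
|\psi_t|\le\phi_t,\qquad|\Hh\psi_t|\le\mu_t,\qquad\text{so that}\qquad\langle\Dd^2\psi_t,\psi_t\rangle\le\mu_t\phi_t.
\]
Let $\chi:=L/\max\{\phi_t,L\}$ and $w:=\chi\phi_t=\min\{\phi_t,L\}$. We apply \eqref{eq:IMS} to $\psi_t$, then to $\phi_t$, and finally test the equation for $\phi_t$ with $w$. This gives
\[
\int_M|\Dd(\chi\psi_t)|^2\le\int_M\chi^2\mu_t\phi_t+|d\chi|^2\phi_t^2=\int_M|dw|^2+w^2\le\int_Mw\mu_t\le L\mu(M).
\]
On the open set $\{\phi_t<L\}$ we have $\chi=1$. Thus the integrals of $|d\phi_t|^2$ and of $|d^*\psi_t|^2\le|\Dd\psi_t|^2$ over this set are each at most $L\mu(M)$.

As $t\to0$, the triple $(\phi_t,d\phi_t,d^*\psi_t)$ converges to $(\phi,d\phi,d^*\psi)$ in $L^1$, and so a.e.\ along a sequence. Fatou's lemma gives both bounds on $\{\phi<L\}$. Applying them at levels decreasing to $L$ proves \eqref{eq:trunc}.

\step{184}{The lower-order term} Since $\phi\in L^1$, dominated convergence gives
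\[
\frac1L\int_{\{\phi\le L\}}|b|^2\le\frac1{\delta^2}\int_{\{\phi\le L\}}\frac{\phi^2}L\to0\qquad\text{as }L\to\infty.
\]
By \eqref{eq:ju} and \eqref{eq:trunc}, the left-hand side of \eqref{eq:pot} is then at most $(2\mu(M)+o(1))L$.
\end{proof}

To bound $E_\sigma$ from above we use the quadratic $K$-functional of interpolation theory \cite{BL}. For $u\in L^2(M;\C)$, minimizing one coefficient at a time shows that
\[
K_t(u):=\min_{w\in H^1(M;\C)}\Big(\|dw\|^2+\frac{\|u-w\|^2}t\Big)=\sum_k\frac{\lambda_k}{1+t\lambda_k}|a_k|^2.
\]
Since $\int_0^\infty\frac\lambda{1+t\lambda}t^{-\sigma}dt=\frac{\pi\lambda^\sigma}{\sin\pi\sigma}\ge\frac{\lambda^\sigma}{1-\sigma}$, we have
\begin{equation}\label{eq:K}
E_\sigma(u)\le(1-\sigma)^2\int_0^\infty K_t(u)\,\frac{dt}{t^\sigma}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:limsup}]
If $\M(\Sigma)=+\infty$ we take $\Sigma_s=\Sigma$. Otherwise, fix $\eta>0$, let $u$ and $\phi$ be given by Lemma~\ref{lem:pot}, and set
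\[
v:=e^{-\phi}u,\qquad G:=\big(|d\phi|^2+|ju|^2\big)^{1/2}\in L^1(M).
\]
Then $0<|v|\le1$ a.e.\ and $dv=v(-d\phi+i\,ju)$, so $|dv|=e^{-\phi}G$. Moreover $v\in H^1$, because by \eqref{eq:pot}
\[
\|dv\|^2=\int_0^\infty2e^{-2L}\bigg(\int_{\{\phi\le L\}}G^2\bigg)dL<+\infty.
\]

\step{182}{The competitors} For $y\in\C$ and $\ep>0$ let
\[
u_y:=\frac{v-y}{|v-y|},\qquad w_{y,\ep}:=\frac{v-y}{\max\{|v-y|,\ep\}}\in H^1(M;\C).
\]
By Fubini's theorem, $(1+|dv|)/|v-y|\in L^1(M)$ for a.e.\ $y$. For such $y$, dominated convergence gives $w_{y,\ep}\to u_y$ in $W^{1,1}$ as $\ep\to0$. Hence $u_y\in W^{1,1}(M;\Sp^1)$ and $ju_y=\im\frac{dv}{v-y}$. We will average over $y$ with the probability density
\[
g(y):=\frac{\mathbf 1_{\{e^{-L}\le|y|\le1\}}}{2\pi L|y|^2},\qquad L\ge1.
\]

\step{183}{The Jacobians} Since $ju=\im\frac{dv}v$, we have $|ju_y-ju|\le G|y|/|v-y|$. Thus
\[
\int\|ju_y-ju\|_{L^1}\,g(y)\,dy\le\int_MG\,I_L(v),\qquad I_L(z):=\frac1{2\pi L}\int_{\{e^{-L}\le|y|\le1\}}\frac{dy}{|y||z-y|}.
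\]
Let $z\ne0$. The last integrand is integrable on $B_1$, so $I_L(z)\to0$ as $L\to\infty$. Also $I_L(z)\le4$. Indeed, the region $|z-y|\ge|y|/2$ contributes at most $2$. In its complement $|y|\ge2|z|/3$ and $|z-y|\le|z|$, so the complement contributes at most $3/(2L)$. By dominated convergence, we can fix $L$ so large that \eqref{eq:pot} holds and
\begin{equation}\label{eq:meanJ}
\int\|ju_y-ju\|_{L^1}\,g(y)\,dy\le\eta^2.
\end{equation}

\step{184}{The energies} In this step, constants may depend on $v$, $L$ and $\eta$, but not on $t$ or $\sigma$. Let $t=\ep^2\le1$. Testing $K_t(u_y)$ with $w_{y,\ep}$ gives
\[
K_t(u_y)\le\int_{\{|v-y|>\ep\}}\Big|\im\frac{dv}{v-y}\Big|^2+\frac1{\ep^2}\int_{\{|v-y|\le\ep\}}(1+|dv|^2).
\]
The average of the second term is at most $\pi\|g\|_{L^\infty}\int_M(1+|dv|^2)$. Writing $y=v(x)-re^{i\theta}$, the average of the first term is $\int_\ep^2a(r)\,\frac{dr}r$, where
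\[
a(r):=\int_M\int_0^{2\pi}g(v-re^{i\theta})\,|\im(e^{-i\theta}dv)|^2\,d\theta\,dV.
\]
The density $g$ is bounded and upper semicontinuous, and $\int_0^{2\pi}|\im(e^{-i\theta}dv)|^2d\theta=\pi|dv|^2$. So $a$ is bounded, and the reverse Fatou lemma and \eqref{eq:pot} yield
\[
\limsup_{r\to0}a(r)\le\pi\int_Mg(v)|dv|^2=\frac1{2L}\int_{\{\phi\le L\}}G^2\le2\pi\M(\Sigma)+\frac\eta2.
\]
Consequently,
\[
\int K_t(u_y)\,g(y)\,dy\le\Big(\pi\M(\Sigma)+\frac\eta2\Big)|\log t|+C\qquad\text{for }0<t\le1.
\]
For $t>1$, the choice $w=0$ gives $K_t(u_y)\le\operatorname{Vol}(M)/t$. We insert these bounds in \eqref{eq:K}. Since $\int_0^1|\log t|\,t^{-\sigma}dt=(1-\sigma)^{-2}$, the result is
\begin{equation}\label{eq:meanE}
\int E_\sigma(u_y)\,g(y)\,dy\le\pi\M(\Sigma)+\frac\eta2+C(1-\sigma).
\end{equation}

\step{185}{Conclusion} By \eqref{eq:meanJ} and \eqref{eq:meanE}, for every $\sigma$ close enough to $1$ there is $y$ such that $u_y\in W^{1,1}(M;\Sp^1)$ and
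\[
E_\sigma(u_y)+\frac1\eta\|ju_y-ju\|_{L^1}\le\pi\M(\Sigma)+2\eta.
\]
In particular $u_y\in H^\sigma(M;\Sp^1)$ and, by \eqref{eq:jac},
\[
|\langle\star Ju_y-\pi\Sigma,\omega\rangle|\le\eta\,(\pi\M(\Sigma)+2\eta)\|d\omega\|_{L^\infty}\qquad\text{for all }\omega.
\]
Letting $\eta\to0$ slowly enough as $\sigma\to1$, we obtain maps $u^\sigma\in H^\sigma(M;\Sp^1)$ with
\[
\star Ju^\sigma\rightharpoonup\pi\Sigma,\qquad\limsup_{\sigma\to1}E_\sigma(u^\sigma)\le\pi\M(\Sigma).
\]
The currents $\Sigma_s:=\frac1\pi{\star Ju^\sigma}$ are admissible by Lemma~\ref{lem:levels}, and they satisfy \eqref{eq:limsup} by \eqref{eq:E}. By $(i)$, every sequence $s\to1$ has a subsequence along which $\Sigma_s$ has a flat limit. This limit can only be the weak limit $\Sigma$. Hence $\F(\Sigma_s-\Sigma)\to0$, and Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{rem}
Compactness and recovery sequences were obtained for the flat norm defined by integer fillings, while the liminf inequality used only weak convergence. Theorem~\ref{thm:main} therefore holds for every intermediate notion of convergence, including the flat norm defined by real fillings or by duality.
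\end{rem}

\appendix
\section{Appendix}

\subsection{Equivalent definitions of the Jacobian}\label{app:jac}

Let $u\in H^\sigma\cap W^{1,1}\cap L^\infty$. Mollification in charts gives uniformly bounded smooth maps converging to $u$ in $H^\sigma$, in $W^{1,1}$ and almost everywhere. Both readings of \eqref{eq:jac} pass to the limit, so they agree.

In \cite{CFP2}, following \cite{BM}, a map $u\in H^\sigma(M;\Sp^1)$ is factored as $u=e^{i\varphi}w$ with $\varphi\in H^\sigma(M;\R)$ and $w\in W^{1,2\sigma}(M;\Sp^1)$, and its Jacobian is defined to be $\star Jw$. Given such a factorization, $w=e^{-i\varphi}u$ belongs to $H^\sigma$, since $H^\sigma\cap L^\infty$ is an algebra. Take smooth functions $\varphi_k\to\varphi$ in $H^\sigma$. The maps $u_k:=e^{i\varphi_k}w$ are bounded in $H^\sigma$ and converge to $u$ in $L^2$, hence in $H^{1/2}$. They belong to $W^{1,1}$, and $ju_k=d\varphi_k+jw$ gives $\star Ju_k=\star Jw$. So \eqref{eq:jac} yields $\star Ju=\star Jw$.

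\subsection{The gradient bound for the heat flow}\label{app:grad}

Choose $K\ge0$ with $\operatorname{Ric}\ge-K$. Let $v=P_tu$, with $u$ smooth and $|u|\le1$. Bochner's formula gives $(\partial_t-\Delta)|dv|^2\le2K|dv|^2$, while $(\partial_t-\Delta)|v|^2=-2|dv|^2$. Thus $t|dv|^2+(1+K)|v|^2$ is a subsolution of the heat equation for $t\le1$, and the maximum principle gives \eqref{eq:grad} with $C_M=1+K$. For a measurable $u$, apply this to $P_\delta u$ and let $\delta\to0$.

\end{document}
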